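\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{The}[subsection]{Theorem}
\newtheorem{Pro}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\begin{document}

\title{An Atiyah--Jones Theorem for the Willmore Energy}
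\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An immersion of a closed oriented surface of genus $g$ into $\R^4$ or $S^4$ with normal Euler number $e$ has Willmore energy at least $2\pi(2-2g+|e|)$. The immersions attaining this bound come from algebraic curves in $\CP^3$. We prove that they carry the whole $k$--th homology group of their regular homotopy class if $|e|\ge 4k+6g+4$, and the whole $k$--th homotopy group if $|e|$ is large in terms of $k$ and $g$. For every $k$ and $g$, this determines all $k$--parameter minimax values of the Willmore energy in 4--space outside finitely many regular homotopy classes.
\end{abstract}

\maketitle

\section{Introduction}

Much of the global theory of the Willmore energy $W$ has grown out of the search for its minima. The minimizing torus is now known in the 3--sphere \cite{MN} and in every codimension \cite{NW}. In the 4--sphere, the least energy of a surface with non--zero normal Euler number has also been found \cite{BK,CLW}. Far less is known about families of surfaces. Spaces of immersions have a rich topology, and each of their homotopy or homology classes has a \emph{width}, the infimum over its representatives of the maximal energy. Rivi\`ere \cite{Ri} proved that, for spheres in $\R^n$, the widths of homotopy classes are accounted for by finite collections of branched Willmore spheres. This leaves the problem of computing them. Its best known instance is the cost of the sphere eversion.

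In Yang--Mills theory the corresponding question goes back to Atiyah and Jones \cite{AJ}. They conjectured that the absolute minima carry the topology of the space of all connections, in a range that grows with the charge. Segal \cite{Se} proved the analogue for rational functions. Taubes \cite{Ta} proved a stable form of the conjecture, and Boyer, Hurtubise, Mann and Milgram \cite{BHMM} proved the conjecture itself.

The present paper establishes this phenomenon for the Willmore energy of closed oriented surfaces of any genus $g$ in $\R^4$ and $S^4$. The role of the charge is played by the normal Euler number $e$, and that of the instantons by the immersions with equality in
\[
 W\ge 2\pi(2-2g+|e|).
\]
We show that these immersions represent every $k$--dimensional homology class of the space of immersions with normal Euler number $e$ if $|e|\ge 4k+6g+4$, and every $k$--dimensional homotopy class if $|e|$ is large enough. All these classes therefore have width exactly $2\pi(2-2g+|e|)$. The equality case itself was described by Friedrich \cite{Fr}. We are not aware of an earlier comparison between its topology and that of the space of all immersions.

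Section~\ref{sec:tw} recalls the twistor description of the minimizers and expresses the immersion property as a condition on 1--jets. Section~\ref{sec:kink} discusses the basic example, the projection of a conic, which we call a kink.

In Sections~\ref{sec:disc} and~\ref{sec:hom} we prove the statement about homology (Theorem~\ref{T:hom}). The tool is Vassiliev's resolution of discriminants \cite{Va}, in the truncated form that Mostovoy \cite{Mo} used for rational maps and Aumonier \cite{Au} for jets of holomorphic sections. For one fixed holomorphic line bundle, what we need is of the type proved in \cite{Au}. We prove a version in which the Riemann surface and the bundle may vary.

This method gives no information about homotopy groups. In Section~\ref{sec:ins} we therefore turn a family of immersions into a family of minimizers by inserting many small kinks. The idea of cancelling an error term by concentrated solutions comes from gauge theory \cite{Ta,Do}; see \cite{Go} for pseudoholomorphic maps. The point here is to ensure that no member of the family acquires a branch point. In Section~\ref{sec:width} we identify the homotopy class of the new family (Theorem~\ref{T:htp}) and compute the widths (Corollary~\ref{C:width}).

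\section{Twistor holomorphic immersions}\label{sec:tw}

Throughout, $\Sigma$ is a closed connected oriented surface of genus $g$. Spaces of smooth maps carry the $C^\infty$ topology, and homology has integer coefficients.

\subsection{The twistor projection}\label{s:proj}
We use the quaternionic model of the 4--sphere \cite{BFLPP}. Let $E=\H^2$, a right vector space over $\H$ and hence over $\C=\R\oplus\R\ii$. By $X$ we denote either $S^4=\HP^1$ or $\R^4=\HP^1\setminus\{\infty\}$. For $p\in X$ put $p^*=p^\perp$ in the first case and $p^*=\infty$ in the second, so that $E=p\oplus p^*$. A basis $e_1\in p$, $e_2\in p^*$ is called \emph{adapted}, and so is the chart
\[
 \psi\colon\H\to X,\qquad \psi(q)=(e_1+e_2q)\H .
\]
Through their 1--jets at $0$, adapted charts correspond bijectively to the conformal frames of $X$ of one orientation.

The twistor projection $\CP^3\to\HP^1$ sends a complex line $\ell$ to $\ell\H=\ell\oplus\ell\jj$. The kernel of its differential is $\mathcal V_\ell=\Hom_\C(\ell,\ell\jj)$, and the quotient
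\[
 \mathcal H_\ell=\Hom_\C(\ell,E/\ell\H)\cong T_{\ell\H}S^4
\]
defines an orthogonal complex structure $J_\ell$ on $T_{\ell\H}S^4$. We orient $S^4$ by these complex structures. Every positive orthogonal complex structure is $J_\ell$ for exactly one $\ell$. Both $\mathcal V$ and $\mathcal H$ have first Chern class twice the hyperplane class.

\subsection{Willmore energy and normal Euler number}\label{s:energy}
The Willmore energy of an immersion $f\colon\Sigma\to X$ with mean curvature vector $H$ is $\int|H|^2$ in $\R^4$ and $\int(1+|H|^2)$ in $S^4$. The two expressions agree under stereographic projection. Give $\Sigma$ the complex structure induced by $f$. The \emph{twistor lift} $\hat f\colon\Sigma\to\CP^3$ is the unique lift for which $df$ is complex linear with respect to $J_{\hat f}$. The bundle $\hat f^*\mathcal H$ is the sum of the tangent and the normal bundle. Hence the degree $d$ of $\hat f$ and the normal Euler number $e$ satisfy
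\[
 2d=2-2g+e .
\]
By Wintgen \cite{Wi} and Friedrich \cite{Fr},
\begin{equation}\label{e:wintgen}
 W(f)\ge4\pi d,\quad\text{with equality if and only if $\hat f$ is holomorphic.}
\end{equation}
Let $\cI_d$ be the space of immersions $\Sigma\to X$ whose lift has degree $d$, and let $\cM_d\subset\cI_d$ be the subspace on which $W=4\pi d$. A reflection of $X$ preserves $W$ and changes the sign of $e$, so it suffices to study $e\ge0$.

\subsection{Formal immersions}\label{s:formal}
A \emph{formal immersion} is a fiberwise injective bundle map $T\Sigma\to TX$. Like an immersion, it has an induced complex structure, a twistor lift and a normal bundle. Let $\cF_d$ be the space of formal immersions whose lift has degree $d$. Up to weak equivalence it does not matter whether they are taken smooth or continuous. By the Smale--Hirsch theorem \cite{Hi}, the map $\cI_d\to\cF_d$, $f\mapsto df$, is a weak homotopy equivalence.

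Formal immersions are the sections of a bundle over $\Sigma$ whose fiber is homotopy equivalent to the Stiefel manifold $V_2(\R^4)$ or $V_3(\R^5)$. Both are simply connected with $\pi_2=\Z$. It follows that each $\cF_d$ is connected and has finitely generated homotopy groups.

\begin{Lem}\label{L:euler}
Suppose that $e\ne0$. For every map $S^2\to\cF_d$ and every $x\in\Sigma$, the normal bundle is trivial over $S^2\times\{x\}$.
\end{Lem}

\begin{proof}
Let $N$ be the normal bundle over $S^2\times\Sigma$ and $e'$ its Euler number on $S^2\times\{x\}$. Since $TX$ and $T\Sigma$ are stably trivial, the Pontryagin class of $N$ vanishes. This class is the square of the Euler class, which evaluates to $2ee'$.
\end{proof}

\subsection{Regular jets}\label{s:jets}
Let $L$ be a holomorphic line bundle of degree $d$ for some complex structure on $\Sigma$. In a local coordinate $z$ and a holomorphic frame, a section of the jet bundle $J^1L\otimes E$ is a pair $(Z,Z')$ of $E$--valued functions. A change of frame replaces it by $(Zu,Z'u+Zu')$ with $u$ holomorphic. Every smooth section $Z$ of $L\otimes E$ has a jet $j^1Z=(Z,\partial_zZ)$.

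\begin{Def}
A pair $(Z,Z')$ is \emph{regular} if $Z$ and $Z'$ are linearly independent over $\H$ and $Z\H\in X$. Otherwise it is \emph{singular}.
\end{Def}

This does not depend on the coordinate or the frame. The singular pairs form a closed finite union of submanifolds of real codimension at least~4. These are the quaternionic $2\times2$ matrices of rank one, the zero matrix and, if $X=\R^4$, the subspace $Z\in\infty$.

An everywhere regular section of $J^1L\otimes E$ defines an element of $\cF_d$ with twistor lift $Z\C$, namely
\begin{equation}\label{e:formal}
 T\Sigma\ni v\longmapsto\big(Z\mapsto Z'dz(v)\bmod Z\H\big)\in\mathcal H_{Z\C}.
\end{equation}
If $Z$ is holomorphic and $j^1Z$ is regular, then \eqref{e:formal} is the differential of $f=Z\H$. Thus $f\in\cM_d$. By \eqref{e:wintgen}, all of $\cM_d$ arises in this way.

\section{Example: the kink}\label{sec:kink}

\subsection{Adding a pole to a plane}
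Let $e_1,e_2$ be an adapted basis. The curve $Y=e_1+e_2z$ projects to the plane $\C\subset\H$. Put
\[
 r=e_1\jj\alpha+e_2\beta,\qquad\alpha,\beta\in\C\setminus\{0\}.
\]
The conic $Y+r/z$ projects to the \emph{kink} $q=(z^2+\beta)(z+\jj\alpha)^{-1}$. This surface is asymptotic to $\C$ and has one double point.

We shall need to cut off the pole by a factor $\chi$ and to perturb the background. Consider therefore the jet $(Y,Y')+\chi\,j^1(r/z)$. After multiplication by $z$, that is, in a frame of the bundle that allows a pole at $0$, it becomes
\begin{equation}\label{e:kink}
 (Yz+\chi r,\;Y+Y'z).
\end{equation}

\begin{Lem}\label{L:kink}
Let $z\in\C$ and $\chi\in[0,1]$, with $\chi=1$ if $z=0$.
\begin{enumerate}[i)]
\item If $(Y,Y')=(e_1+e_2z,e_2)$, then \eqref{e:kink} is regular.
\item Suppose that $|\alpha|\asymp h^2$, $|\beta|\asymp h^3$ and $z=O(h)$, that $\chi=1$ unless $|z|\asymp h$, and that, with quaternionic error terms,
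\begin{equation}\label{e:Y}
\begin{aligned}
 Y&=e_1\big(1+O(h)\big)+e_2\big(z+O(h^2|\log h|)\big),\\
 Y'&=e_1\,O(1)+e_2\big(1+O(h)\big).
\end{aligned}
\end{equation}
If $h>0$ is small in terms of the implied constants, then $(Y,Y')$ and \eqref{e:kink} are regular.
\end{enumerate}
\end{Lem}

\begin{proof}
We begin with ii). The claim about $(Y,Y')$ is clear. The $e_1$--coefficient of $Yz+\chi r$ is $z+\chi\jj\alpha+O(h|z|)\ne0$, so this vector spans a point of $X$.

Put $v_1=Y+Y'z$ and $v_2=\chi r-Y'z^2$. The pair \eqref{e:kink} is $(v_2+v_1z,v_1)$, so we have to show that $v_2\notin v_1\H$. By \eqref{e:Y},
\[
 e_1\equiv-e_2\big(2z+O(h^2|\log h|)\big)\mod v_1\H .
\]
Hence, modulo $v_1\H$,
\[
 v_2\equiv e_2\big(\omega+O(h^4|\log h|+h|z|^2)\big),\qquad
 \omega=(\chi\beta-z^2)-2\chi\,\jj\,\bar z\alpha .
\]
If $|z|^2$ lies outside $[\,|\beta|/2,\,2|\beta|\,]$, the first summand gives $|\omega|\gtrsim h^3+|z|^2$. Otherwise $\chi=1$ and the second summand gives $|\omega|\gtrsim h^{7/2}$, while the error is $O(h^4|\log h|)$. In both cases $\omega$ dominates the error.

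In case i) the same computation has no error terms. If $z=0$ then $\omega=\beta$. If $z\ne0$ and $\chi=0$ then $\omega=-z^2$. In all other cases the second summand of $\omega$ is non--zero.
\end{proof}

\section{Complements of discriminants}\label{sec:disc}

\subsection{Interpolating families}
Let $\mathbf J$ be a smooth real vector bundle over $\Sigma$. Let $S\subset\mathbf J$ be a closed set that is a finite union of submanifolds of codimension at least 4. Denote by $\Gamma$ the space of smooth sections of $\mathbf J$, and by $\Gamma^{\rm reg}$ the open set of sections that avoid $S$.

Let $B\subset\R^N$ be open and convex, and let $\sigma\colon B\times\R^M\to\Gamma$ be continuous and affine in the second variable. We call $\sigma$ \emph{$n$--interpolating} if, for every $b\in B$ and all distinct $x_1,\dots,x_n\in\Sigma$, the map
\[
 \R^M\to\mathbf J_{x_1}\oplus\dots\oplus\mathbf J_{x_n},\qquad v\mapsto\big(\sigma(b,v)(x_i)\big)_i
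\]
is onto. A subscript $b$ will denote the fiber over $b$.

\begin{Pro}\label{P:disc}
Let $\sigma$ be $n$--interpolating, $n\ge2$, and let $U=\sigma^{-1}(\Gamma^{\rm reg})$. Then $H_k(U_b)\to H_k(U)$ is an isomorphism for all $b\in B$ and $k\le n-2$.
\end{Pro}

\begin{proof}
We use sheaf cohomology with compact supports \cite{Br}. For a locally compact space $T$ with a map $q\colon T\to B$ write $\mathcal R^l(T)=R^lq_!\Z$. The stalk of this sheaf at $b$ is $H^l_c(T_b)$.

\emph{The resolution.} Let $\Delta$ be the complement of $U$. For $(b,v)\in\Delta$ let $\Sing(b,v)\subset\Sigma$ be the compact set on which $\sigma(b,v)$ meets $S$. Let $\cX$ be the space of triples $(b,v,\mu)$, where $\mu$ is a probability measure supported on at most $n$ points of $\Sing(b,v)$. With the weak topology on measures, the projection $\rho\colon\cX\to\Delta$ is proper.

The size $p$ of the support filters $\cX$ by closed subsets. Let $T_p$ be the space of probability measures with exactly $p$ atoms, each atom $x$ being labelled by a point of $S\cap\mathbf J_x$. By interpolation, the $p$--th stratum of $\cX$ is an affine bundle over $B\times T_p$. Since $B$ is contractible, the stratum is a product over $B$, and its sheaves $\mathcal R^l$ are constant. Kernels, cokernels and extensions of locally constant sheaves on $B$ are locally constant. Therefore all $\mathcal R^l(\cX)$ are locally constant.

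\emph{The truncation error.} Fix $b$. We claim that
\begin{equation}\label{e:trunc}
 \rho^*\colon H_c^l(\Delta_b)\to H_c^l(\cX_b)\quad\text{is an isomorphism for }l\ge M-n+1 .
\end{equation}
The fiber of $\rho$ over $v$ is connected, and it is a simplex if $\Sing(b,v)$ has at most $n$ points. If $\Sing(b,v)$ has covering dimension $s$, the fiber has covering dimension at most $n(s+1)-1$.

Let $A_s$ be the set of $v$ for which $\Sing(b,v)$ has more than $n$ points and covering dimension at least $s$. By interpolation, the set
\[
 \{(v,x_1,\dots,x_n)\mid x_i\in\Sing(b,v)\text{ distinct}\}
\]
is a finite union of submanifolds of dimension at most $M+2n-4n$. For $v\in A_s$, its fiber over $v$ is non--empty and has Hausdorff dimension at least $ns$. By Appendix~\ref{a:dim}, the set $A_s$ has dimension at most $M-2n-ns$.

Given $i\ge1$, let $s\ge0$ be the least integer with $i\le n(s+1)-1$. The stalks of $R^i\rho_*\Z$ vanish outside $A_s$. By Appendix~\ref{a:sheaf}, the group $H^j_c(\Delta_b;R^i\rho_*\Z)$ can be non--zero only if $j\le M-2n-ns$, and then $i+j\le M-n-1$. The Leray spectral sequence of $\rho$ now gives \eqref{e:trunc}.

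\emph{Duality.} It follows that $\mathcal R^l(\Delta)$ is locally constant for $l\ge M-n+1$. By the exact sequence of the decomposition $B\times\R^M=U\cup\Delta$, the sheaves $\mathcal R^{M-k}(U)$ are locally constant for $k\le n-2$. They vanish for $k<0$. As $B$ is convex, their cohomology with compact supports is concentrated in degree $N$, where it equals the stalk. The Leray spectral sequence of $U\to B$ thus shows that the Gysin map
\[
 H_c^{M-k}(U_b)\to H_c^{N+M-k}(U)
\]
is an isomorphism for $k\le n-2$. It is Poincar\'e dual to $H_k(U_b)\to H_k(U)$.
\end{proof}

\begin{Rem}\label{R:palais}
The homology of an open subset of a Fr\'echet space is the direct limit of the homology of its intersections with finite dimensional affine subspaces, cf.\ \cite{Pa}. Indeed, after subdivision every singular chain can be straightened within the open set.
\end{Rem}

\section{The homology of the space of minimizers}\label{sec:hom}

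For a complex structure $c$ on $\Sigma$, let $\cM_{d,c}\subset\cM_d$ consist of the immersions that induce $c$.

\begin{The}\label{T:hom}
If $d\ge2k+2g+3$, that is, if $e\ge4k+6g+4$, then
\[
 H_i(\cI_d,\cM_d)=0\qquad\text{for all }i\le k .
\]
The same holds with $\cM_{d,c}$ in place of $\cM_d$, for every $c$.
\end{The}

\begin{proof}
Fix a smooth complex line bundle $L$ of degree $d$, and a reference complex structure on $\Sigma$ with canonical bundle $K$. Let $\cA$ be the space of pairs $b=(c,\nabla)$ consisting of a complex structure on $\Sigma$ and a complex connection on $L$. Beltrami differentials identify $\cA$ with a convex open subset of a Fr\'echet space.

Each $b$ makes $L$ into a holomorphic line bundle. The connection splits its jet bundle, and projection identifies the canonical bundle of $c$ with $K$. This identifies $J^1L\otimes E$ with the fixed bundle $\mathbf J=(L\oplus KL)\otimes E$, in such a way that the set $S$ of singular pairs does not depend on $b$.

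Put $n=k+2$. Since $d-2n\ge2g-1$, the first cohomology of $L$ and of $L(-2x_1-\dots-2x_n)$ vanishes. So the spaces $V_b=H^0(L)\otimes E$ form a vector bundle over $\cA$, which is trivial because $\cA$ is contractible, and $Z\mapsto j^1Z$ is $n$--interpolating. Put
\[
 \tilde\cM=\{(b,Z)\mid Z\in V_b,\ j^1Z\in\Gamma^{\rm reg}\},\qquad
 \tilde\cF=\cA\times\Gamma^{\rm reg}.
\]
Fix $b$. We apply Proposition~\ref{P:disc} and Remark~\ref{R:palais} twice. Taking for $B$ the finite dimensional affine slices of $\cA$ through $b$, we see that $\tilde\cM_b\to\tilde\cM$ is an isomorphism on $H_i$ for $i\le k$. Taking for $B$ the finite dimensional subspaces of $\Gamma$ that meet $j^1V_b$ only in $0$, with $\sigma(w,Z)=w+j^1Z$, we obtain the same for $\tilde\cM_b\to\Gamma^{\rm reg}$. Hence
\begin{equation}\label{e:tilde}
 H_i(\tilde\cF,\tilde\cM)=0\qquad\text{for }i\le k .
\end{equation}

It remains to divide by the gauge group $\mathcal G=C^\infty(\Sigma,\C^*)$. The nowhere vanishing sections $Z$ of $L\otimes E$ form a principal $\mathcal G$--bundle over the space of maps $\Sigma\to\CP^3$ of degree $d$. Let $\hat\cM$ and $\hat\cF$ be its pullbacks to $\cM_d$ and $\cF_d$ under the twistor lift. Formula \eqref{e:formal} defines compatible maps $\tilde\cM\to\hat\cM$ and $\tilde\cF\to\hat\cF$ whose fibers are affine spaces. The first map forgets the $(1,0)$--part of $\nabla$. The second forgets $\nabla$ and the component of $Z'$ in $Z\H$. The conditions $\nabla Z\perp Z\C$ and, for the second map, $Z'\perp Z\H$ define continuous sections. So both maps are homotopy equivalences.

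The Borel constructions of $\hat\cM$ and $\hat\cF$ are weakly equivalent to $\cM_d$ and $\cF_d$. They fiber over $B\mathcal G$ with fibers $\hat\cM$ and $\hat\cF$. The relative Serre spectral sequence and \eqref{e:tilde} give $H_i(\cF_d,\cM_d)=0$ for $i\le k$. By Section~\ref{s:formal}, this is the first claim. For the second, replace $\cA$ in the definition of $\tilde\cM$ by the affine space of pairs with the given $c$.
\end{proof}

\section{Inserting kinks}\label{sec:ins}

Fix $d_0\ge2g+2$, so that the corresponding normal Euler number is positive. Let $P$ be a finite wedge of $k$--spheres, $k\ge1$, and let $f_t\in\cI_{d_0}$, $t\in P$, be a continuous family. For every large integer $m$ we construct a family $f^\sharp_t\in\cM_{d_0+m}$. All objects depend continuously on $t$, which we usually omit. All implied constants are independent of $t$ and $m$.

\subsection{The error term}
Give $\Sigma$ the complex structure induced by $f$, and write $T$ for its complex tangent bundle. Let $\ell\subset E$ be the line bundle given by $\hat f$, let $L=\ell^{-1}$, and let $Z$ be the tautological section of $L\otimes E$. Equip $L$ with the holomorphic structure for which $\bar\partial Z\perp\ell$. Denote by $\Pi_y$ the projection of $E$ onto $f(y)^*$ along $f(y)$.

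Since $df$ is complex linear and injective, we have $\Pi\bar\partial Z=0$, and $\xi=\Pi\partial Z$ vanishes nowhere. In particular $\bar\partial Z$ takes values in $\ell\jj$. The jet $j^1Z$ is regular, and the formal immersion it defines is $df$.

Because $H^1(L)=0$, for every $r\in T_x\otimes L_x$ there is a unique meromorphic section $G(\cdot,x)r$ of $L$ that is holomorphic off $x$, has at most a simple pole with principal part $r$ at $x$, and is $L^2$--orthogonal to $H^0(L)$. In local coordinates and frames, $G(y,x)$ is $1/(y-x)$ plus a smooth function. We fix a reference metric on $\Sigma$ with area form $dA$. Since $\bar\partial(1/z)$ is a multiple of the delta function, there is a smooth section $\eta$ of the line bundle
\[
 \mathcal N=T\otimes L\otimes\ell\jj=T\otimes\hat f^*\mathcal V
\]
such that $Z-\int_\Sigma G(\cdot,x)\eta(x)\,dA(x)$ is holomorphic. We are going to compensate for this integral by a finite sum of poles.

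\subsection{The poles}\label{s:poles}
Cover $\Sigma$ by the interiors of finitely many closed real coordinate discs $U$. By Section~\ref{s:proj} and Lemma~\ref{L:euler}, the bundle $\mathcal N$ is trivial over each $P\times U$. Choose there a nowhere vanishing section $\nu$ of $\mathcal N$ that is smooth along $U$. Let $v$ be the first coordinate vector field on $U$.

Choose $\lfloor m/4\rfloor$ points of $\Sigma$ successively, each as far as possible from the previous ones. They are $h$--separated and $h$--dense for some $h\asymp m^{-1/2}$. Assign each of their Voronoi cells $Q$ to a disc $U$ that contains it. In each cell mark the four vertices of a coordinate square of side $\asymp h$ around its center, and give them alternating signs $\epsilon_x=\pm1$. There are real weights $q_x=O(h^2)$ such that
\begin{equation}\label{e:quad}
 \sum_{x\in Q}\epsilon_x\varphi(x)=0,\qquad
 \sum_{x\in Q}q_x\varphi(x)=\int_Q\varphi\,dA
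\end{equation}
for every function $\varphi$ that is affine in the coordinates. In one cell mark up to three further points, with $\epsilon_x=1$ and $q_x=0$, so that the set $D$ of marked points has exactly $m$ elements. We arrange that their mutual distances are $\gtrsim h$.

For $x\in D$ put $r_x=a_x+b_x$, where
\[
 a_x=q_x\eta(x)+\Lambda h^2\epsilon_x\nu(x),\qquad
 b_x=h^3\epsilon_x\;v\otimes\xi_x(v).
\]
The constant $\Lambda$ is chosen so large that $|a_x|\asymp h^2$. For later use we also allow \emph{one} of the $a_x$ to be multiplied by an arbitrary unit complex number. The cell of that point and the cell with the additional points are called exceptional. Now
\[
 Z^\sharp=Z-\int_\Sigma G(\cdot,x)\eta(x)\,dA(x)+\sum_{x\in D}G(\cdot,x)r_x
\]
is a holomorphic section of $L(D)\otimes E$.

Choose disjoint closed discs $B_x$ of radius $\asymp h$ around the points of $D$. Choose cutoff functions $\chi_x$ with values in $[0,1]$, supported in the interior of $B_x$ and equal to $1$ on the disc of half the radius. Define a smooth section $(R,R')$ of $J^1L\otimes E$ by
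\begin{equation}\label{e:R}
 j^1Z^\sharp=j^1Z+\sum_{x\in D}\chi_x\,j^1\big(G(\cdot,x)r_x\big)+(R,R').
\end{equation}
The remainder $R'$ need not be small. What matters is that its part transversal to $f$ is.

\begin{Lem}\label{L:R}
At every point of $\Sigma$,
\[
 R=O(h),\qquad\Pi R=O(h^2|\log h|),\qquad R'=O(1),\qquad\Pi R'=O(h).
\]
\end{Lem}

\begin{proof}
Fix $y\in\Sigma$, let $\varrho$ be the distance from $y$ to $x$, and let $w$ be $\eta$ or $\nu$. Since $w(x)$ takes values in $f(x)$, we have $\Pi_yw(x)=O(\varrho)$. The projection $\Pi_y$ acts on the factor $E$ and therefore commutes with $G$. As functions of $x$, the four relevant kernels obey the following bounds:
\[
\begin{array}{l|cccc}
 & Gw&\Pi_yGw&\partial_yGw&\Pi_y\partial_yGw\\ \hline
\text{size}&\varrho^{-1}&1&\varrho^{-2}&\varrho^{-1}\\
\text{second derivatives}&\varrho^{-3}&\varrho^{-2}&\varrho^{-4}&\varrho^{-3}
\end{array}
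\]

Consider first the integral together with the terms $a_x$. Call a cell near if its distance from $y$ is at most a large fixed multiple of $h$. By \eqref{e:quad}, a cell that is neither near nor exceptional contributes $O(h^4)$ times the second row. Summing over these cells amounts to applying $h^2\int_h^1(\cdot)\varrho\,d\varrho$ to that row. This gives $h$, $h^2|\log h|$, $1$ and $h$.

The remaining cells are bounded in number. A marked point $x$ enters $(R,R')$ with the factor $1-\chi_x(y)$, hence only if $\varrho\gtrsim h$. It then contributes $O(h^2)$ times the first row, which is at most $h$, $h^2$, $1$ and $h$. The same holds for the integral over an exceptional cell that is not near. The integral over the union of the near cells also obeys these bounds. For the third column, note that this union lies between two discs around $y$ of radius $\asymp h$, and that the principal value of $(y-x)^{-2}$ over such a disc vanishes.

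The terms $b_x$ have the form $h\cdot h^2\epsilon_xw(x)$ with $w$ smooth. The first and third columns do not use $\Pi_yw=O(\varrho)$, so they apply. Hence these terms contribute $O(h^2)$ to $R$ and $O(h)$ to $R'$.
\end{proof}

\subsection{The local models}\label{s:models}
For $x\in D$ let $\Theta_x$ be the space of triples $\theta=(\psi,z,\alpha)$. Here $\psi$ is an adapted chart, $\alpha>0$, and $z\colon B_x\to\C$ is an orientation preserving embedding with $z(x)=0$ and $dz_x(v)=1$. The choices of $z$ and $\alpha$ form a contractible space, so $\Theta_x$ is homotopy equivalent to the oriented frame bundle of $X$.

Each $\theta$ defines two formal immersions of $B_x$. The first is $\Phi^0(\theta)=d(\psi\circ z)$. The second, $\Phi^1(\theta)$, is obtained by applying \eqref{e:formal} to the pair in Lemma~\ref{L:kink}~i), with $\chi=\chi_x$ and $\beta=\epsilon_xh^3$. The two agree near $\partial B_x$.

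Let $\cY$ be the space whose elements consist of a point $(\theta_x)\in\prod_x\Theta_x$ and a continuous formal immersion of the complement of the open discs that equals $\Phi^0(\theta_x)$ on each $\partial B_x$. Filling in the discs with $\Phi^0$ or with $\Phi^1$ defines two maps $\iota_0$ and $\iota_1$ from $\cY$ to the space of formal immersions of $\Sigma$.

\begin{Pro}\label{P:ins}
For all large $m$, the maps $f^\sharp_t=Z^\sharp_t\H$ belong to $\cM_{d_0+m}$. Moreover, there is a map $\lambda\colon P\to\cY$ such that $\iota_0\lambda$ is homotopic to $t\mapsto df_t$ and $\iota_1\lambda$ is homotopic to $t\mapsto df_t^\sharp$.
\end{Pro}

\begin{proof}
For $\tau\in[0,1]$ let $s_\tau$ be the right hand side of \eqref{e:R} with $(R,R')$ replaced by $\tau(R,R')$. We regard $s_\tau$ as a smooth section of $J^1(L(D))\otimes E$. Outside the discs $B_x$ it is regular by Lemma~\ref{L:R}.

On $B_x$ choose a holomorphic coordinate $z$ with $z(x)=0$ and $dz_x(v)=1$, by an affine change of an isothermal coordinate on $U$ that is continuous in $t$. For $0\ne\kappa\in L_x$ use the holomorphic frame $z\,G(\cdot,x)(v\otimes\kappa)$ of $L$. In this frame $e_1=Z(x)$ and $e_2=\xi_x(v)$ form an adapted basis, and
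\[
 G(\cdot,x)r_x=(e_1\jj\alpha+e_2\beta)/z,\qquad|\alpha|\asymp h^2,\quad\beta=\epsilon_xh^3 .
\]
Replacing $\kappa$ by $\kappa u^{-1}$, $u\in\C^*$, replaces $(e_1,e_2,\alpha)$ by $(e_1u,e_2u,\alpha u/\bar u)$. We may thus take $|\kappa|=1$ and $\alpha>0$. This fixes the frame up to a sign, which affects neither the adapted chart nor any of the formal immersions below. We obtain a point $\theta_x\in\Theta_x$ that is continuous in $t$.

On $B_x$ the section $s_\tau$ has the form \eqref{e:kink} with $(Y,Y')=j^1Z+\tau(R,R')$. Taylor's formula and $\Pi\bar\partial Z=0$ show that $j^1Z$ satisfies \eqref{e:Y}. By Lemma~\ref{L:R}, and because $\Pi_y-\Pi_x=O(h)$ on $B_x$, so does $(Y,Y')$. By Lemma~\ref{L:kink}, every $s_\tau$ is regular. In particular $f^\sharp\in\cM_{d_0+m}$, and $df^\sharp$ is homotopic to the formal immersion given by $s_0$. The latter equals $df$ outside the discs.

On each $B_x$, now deform $(Y,Y')=j^1Z$ linearly to $(e_1+e_2z,e_2)$. The estimates \eqref{e:Y} persist. By Lemma~\ref{L:kink} this deforms $df|_{B_x}$ to $\Phi^0(\theta_x)$ and $s_0|_{B_x}$ to $\Phi^1(\theta_x)$ through formal immersions, and the two deformations agree on $\partial B_x$. Restriction of sections to $\bigcup\partial B_x$ is a fibration. So their common boundary values extend to a deformation of $df$ on the complement of the discs. Its end point, together with $(\theta_x)$, defines $\lambda$.
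\end{proof}

\section{Widths of homotopy and homology classes}\label{sec:width}

\begin{The}\label{T:htp}
For all $g\ge0$ and $k\ge1$ there is $d_1$ such that, for every $d\ge d_1$ and a suitable base point in $\cM_d$, the map $\pi_k(\cM_d)\to\pi_k(\cI_d)$ is onto.
\end{The}

\begin{proof}
Since $\pi_k(\cI_{d_0})$ is finitely generated, we can choose the family of Section~\ref{sec:ins} so that $\pi_k(P)\to\pi_k(\cI_{d_0})$ is onto. Let $d=d_0+m$ with $m$ as in Proposition~\ref{P:ins}. Replace $\cY$ by the path component that contains the image of $\lambda$. Then $\iota_0$ maps $\cY$ to $\cF_{d_0}$, and $\iota_1$ maps it to $\cF_d$.

For $i=0,1$, the map $\iota_i$ is the pullback of $\prod_x\Phi^i$ along the fibration that restricts a formal immersion to the discs $B_x$. Its homotopy fiber is therefore the product of the homotopy fibers of the maps $\Phi^i$ on $\Theta_x$. Evaluation at a point of $\partial B_x$ is a homotopy equivalence on the formal immersions of $B_x$, and at such a point $\Phi^0=\Phi^1$. Up to homotopy, both maps thus send an oriented frame of $X$ to its first two vectors. We conclude that $\iota_0$ and $\iota_1$ are, up to homotopy, torus bundles. The torus is the product of the unit normal circles at one point of each disc.

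If $k\ge3$, both maps induce isomorphisms on $\pi_k$. The same holds for $k=2$, because the connecting homomorphisms to $\Z^m$ vanish by Lemma~\ref{L:euler}. Since $\iota_0\lambda$ is onto on $\pi_k$, so are $\lambda$ and $\iota_1\lambda$. By Proposition~\ref{P:ins}, the family $f^\sharp_t$ in $\cM_d$ generates $\pi_k(\cF_d)=\pi_k(\cI_d)$.

Let $k=1$. Then $\pi_1(\cY)$ is generated by the image of $\lambda$ and the $m$ circles in a fiber of $\iota_0$. Attach $m$ further circles to $P$ at its base point. On the circle belonging to $x\in D$, keep $f$ constant and multiply $a_x$ by $e^{\ii\varphi}$, as allowed in Section~\ref{s:poles}. The proof of Proposition~\ref{P:ins} applies to the enlarged family. Along this circle the normalization $\alpha>0$ replaces $(e_1,e_2)$ by $(e_1u,e_2u)$ with $u=e^{-\ii\varphi/2}$. The chart $\psi(q)$ becomes $\psi(uqu^{-1})$. Thus $\Phi^0(\theta_x)$ stays fixed while the normal plane $\jj\C$ turns once, and the deformation of $df$ can be taken independent of $\varphi$. So $\lambda$ maps the new circles to the fiber circles and is onto on $\pi_1$. Since the fiber of $\iota_1$ is connected, $\iota_1\lambda$ is onto on $\pi_1$ as well.
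\end{proof}

\begin{Def}
The \emph{width} of a homotopy class of a space of immersions is the infimum of $\max_tW(f_t)$ over all families $(f_t)_{t\in S^k}$ freely homotopic to it. The width of a homology class is the infimum, over the cycles representing it, of the maximum of $W$ on their support.
\end{Def}

\begin{Cor}\label{C:width}
Consider the immersions of a closed oriented surface of genus $g$ into $\R^4$ or $S^4$ with normal Euler number $e$.
\begin{enumerate}[i)]
\item If $|e|\ge4k+6g+4$, every non--zero class in $H_k$ has width $2\pi(2-2g+|e|)$. The width is attained by a cycle of immersions that are conformal for any prescribed complex structure.
\item For given $g$ and $k\ge1$ and all but finitely many $e$, every class in $\pi_k$ has width $2\pi(2-2g+|e|)$, and the width is attained.
\end{enumerate}
\end{Cor}

\begin{proof}
We may assume $e>0$. The lower bound is \eqref{e:wintgen}. By Theorems~\ref{T:hom} and~\ref{T:htp}, the classes are represented in $\cM_{d,c}$ and $\cM_d$, respectively. There $W=4\pi d=2\pi(2-2g+e)$.
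\end{proof}

\begin{Rem}
Our argument gives no explicit value for $d_1$, and it does not show that the map in Theorem~\ref{T:htp} is injective. It also says nothing about the widths in the finitely many regular homotopy classes excluded in Corollary~\ref{C:width}.
\end{Rem}

\appendix
\section{Two facts from dimension theory}

\subsection{Dimension of fibers}\label{a:dim}
The covering dimension of a separable metric space is at most its Hausdorff dimension \cite[Chapter~VII]{HW}. The Hausdorff dimension of a product of compact sets is at least the sum of their Hausdorff dimensions. A compact subset of a surface with covering dimension at least $1$ contains a non--degenerate continuum, and one with covering dimension $2$ contains a disc. In either case it contains $n$ disjoint subsets of the same kind. Hence, if its covering dimension is at least $s\ge1$, its $n$--tuples of distinct points form a set of Hausdorff dimension at least $ns$.

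Let $F$ be a smooth map from a manifold of dimension at most $p$ to $\R^M$. By Eilenberg's inequality \cite[2.10.25]{Fe}, if $a,a'\ge0$ and $a+a'>p$, then the points whose fiber has positive $a$--dimensional Hausdorff measure form a set of zero $a'$--dimensional Hausdorff measure. So the points whose fiber is non--empty and has Hausdorff dimension at least $a$ form a set of Hausdorff dimension, and hence of covering dimension, at most $p-a$. This set is empty if $p<a$.

\subsection{Sheaves with small support}\label{a:sheaf}
Let $\mathcal S$ be a sheaf of abelian groups on a closed subset of $\R^M$ whose stalks vanish outside an arbitrary set $A$ of covering dimension at most $a$. Then $H^j_c(\mathcal S)=0$ for $j>a$.

Indeed, cohomology with compact supports commutes with direct limits. Using exact sequences, we may therefore assume that $\mathcal S$ is generated by a single section over an open set. The support of this section is a locally compact subset of $A$, and $\mathcal S$ is the extension by zero of a sheaf on it. On a locally compact metric space, cohomology with compact supports vanishes above the covering dimension \cite[Section~II.16]{Br}.

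\end{document}
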